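\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
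\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}

\title[The Miyaoka-Yau inequality without stability]{The Miyaoka-Yau inequality without stability and uniformisation by Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sharp upper bound for the second Chern character of a Fano manifold of Picard number one that is covered by lines. The bound depends only on the dimension and the index, and no stability assumption is made. In index at least three, it is attained exactly by the irreducible compact Hermitian symmetric spaces other than the Grassmannians $\Gr(a,a+b)$ with $2\le a<b$. If the fourth Betti number is one, we deduce the Miyaoka-Yau inequality, with equality only for projective space, and show that the quadric has the next smallest Chern ratio.
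\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chern class inequalities and the role of stability}

A Fano manifold $X$ of dimension $n$ that carries a K\"ahler-Einstein metric satisfies the \emph{Miyaoka-Yau inequality}
\begin{equation}\label{eq:MY}
 \frac{n}{2(n+1)}\cdot c_1(X)^n\le c_2(X)\cdot c_1(X)^{n-2},
\end{equation}
and equality characterises $\bP^n$, \cite{CO75}. Following Tian \cite{Tia92}, Greb, Kebekus and Peternell replaced the metric by an algebraic hypothesis, the semistability of the canonical extension of $\sT_X$ by $\sO_X$. Under this hypothesis they proved the inequality and described the case of equality, even for klt varieties, \cite[Prop.~1.1 and Thm.~1.3]{GKP22}.

The hypothesis is difficult to check. For Picard number one, it is verified in \cite[Sect.~6]{GKP22} in index one, in index at least $n-1$ and for certain weighted complete intersections. Kanemitsu \cite{Kan21} showed that there are Fano manifolds of Picard number one whose tangent bundle is not semistable. The known inequalities that allow for instability are weaker than \eqref{eq:MY}. That of Hisamoto and Iwai \cite{HI26} has an error term involving the delta invariant. That of Liu \cite[Thm.~4.2]{Liu26} bounds $c_1^n/(c_2\cdot c_1^{n-2})$ by a constant which exceeds $5/2$ as soon as the index is at least two.

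This paper uses rational curves in place of the Bogomolov-Gieseker inequality. The resulting bound needs no stability. Its constant improves on the one in \eqref{eq:MY} for every index other than $n+1$, and its extremal cases are Hermitian symmetric spaces of arbitrary rank.

\subsection{Main results}

Let $X$ be a Fano manifold of Picard number one. Write $H$ for the ample generator of $\Pic(X)$ and $-K_X=rH$, so that $r$ is the index. A \emph{line} is a rational curve of $H$-degree one. We call a class in $H^4(X,\mathbb{R})$ \emph{nef} if it has non-negative degree on every surface in $X$. Recall that $2\ch_2(X)=c_1(X)^2-2c_2(X)$.

\begin{thm}[Sharp bound for the second Chern character]\label{thm:ineq}
Let $X$ be a Fano manifold of dimension $n\ge2$, Picard number one and index $r$ that is covered by lines. If $c$ is a real number such that $2\ch_2(X)-cH^2$ is nef, then
\[
 c\le\frac{r(r-2)}{2n-r}.
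\]
\end{thm}

\begin{thm}[Uniformisation by Hermitian symmetric spaces]\label{thm:unif}
Let $X$ be as in Theorem~\ref{thm:ineq}, with $r\ge3$. The following are equivalent.
\begin{enumerate}
\item\label{il:nef} The class $2\ch_2(X)-\frac{r(r-2)}{2n-r}H^2$ is nef.
\item\label{il:zero} The class $2\ch_2(X)-\frac{r(r-2)}{2n-r}H^2$ is zero.
\item\label{il:list} The manifold $X$ is a projective space, a quadric, a Grassmannian $\Gr(a,2a)$, a Lagrangian Grassmannian $\LG(a,2a)$, a spinor variety $\OG(a,2a)$, or one of the exceptional spaces $E_6/P_1$ and $E_7/P_7$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section~\ref{sec:proofs}.

\begin{rem}[Manifolds not covered by lines]\label{rem:nolines}
Lines are used only to show that the space of minimal rational curves through a general point is irreducible. If $X$ has Picard number one and carries any family of minimal rational curves with this irreducibility property, both theorems hold with $r$ replaced by the anticanonical degree $d$ of the curves and $H$ by $c_1(X)/d$. We prove them in this generality.
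\end{rem}

\subsection{Application to the Miyaoka-Yau inequality}

The two largest indices give characterisations of projective spaces and quadrics in which only Chern classes appear.

\begin{cor}[Miyaoka-Yau inequality without stability]\label{cor:MY}
Let $X$ be a Fano manifold of dimension $n\ge2$ and Picard number one that is covered by lines.
\begin{enumerate}
\item\label{il:P} If $n\,c_1(X)^2-2(n+1)\,c_2(X)$ is nef, then $X\cong\bP^n$.
\item\label{il:Q} If $(n^2-n+2)\,c_1(X)^2-2n^2c_2(X)$ is nef, then $X$ is $\bP^n$ or a quadric.
\item\label{il:b4} Assume that $c_2(X)$ is numerically proportional to $c_1(X)^2$, for instance that $b_4(X)=1$. Then \eqref{eq:MY} holds, with equality only for $\bP^n$. If $X\not\cong\bP^n$, then
\begin{equation}\label{eq:gap}
 \frac{n^2-n+2}{2n^2}\cdot c_1(X)^n\le c_2(X)\cdot c_1(X)^{n-2},
\end{equation}
with equality if and only if $X$ is a quadric.
\end{enumerate}
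\end{cor}

Section~\ref{sec:examples} shows that \eqref{eq:MY} can fail for singular varieties of the same kind, and that \eqref{eq:gap} can fail for K\"ahler-Einstein Fano manifolds of higher Picard number. We do not prove \eqref{eq:MY} for all Fano manifolds of Picard number one. If $c_2$ is not proportional to $c_1^2$, Corollary~\ref{cor:MY} gives the strict inequality on some surface in $X$, which need not be a complete intersection.

\subsection{Method and earlier work}

Let $F$ be the space of minimal rational curves through a general point of $X$. A formula of Druel \cite{Dru06} and de~Jong-Starr \cite{dJS07}, developed by Araujo-Castravet \cite{AC12}, shows that positivity of $\ch_2(X)$ makes each component of $F$ a Fano manifold whose pseudoindex exceeds half its dimension. Such a manifold has semistable tangent bundle for a suitable polarisation. In Picard number one we prove this along the lines of Hwang \cite{Hwa98,Hwa01}, who introduced Zak's theorem on tangencies into the subject. The stability that is not assumed on $X$ thus holds automatically on $F$.

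To return to $X$, we filter the brackets of the minimal rational tangents by their order of osculation, and compute degrees both on $F$ and on a minimal curve. This idea is due to Jiang and Li, who use it in their preprint on the Campana-Peternell conjecture \cite{JL26}. Inequality~\eqref{eq:chain} below appears there for manifolds with a proper covering family all of whose members are free, which they go on to prove homogeneous. We use none of their results. What is needed to treat non-homogeneous manifolds, apart from the semistability just mentioned, is the irreducibility of $F$. It is automatic if all curves are free; in Proposition~\ref{prop:irred} we derive it from the positivity of $\ch_2(X)$. In the case of equality we show that $\sT_X$ is stable while one of its symmetric powers is not, and apply a theorem of Hwang and Mok \cite{HM97}.

\section{Conventions and notation}

\subsection{Global conventions}

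We work over $\mathbb{C}$. Projective spaces parametrise lines. The slope of a torsion free sheaf with respect to a movable curve class $\alpha$ is written $\mu_\alpha$. Tensor products of $\alpha$-semistable sheaves are $\alpha$-semistable modulo torsion, \cite[Thm.~4.2]{GKP16}. If a vector bundle on a compact K\"ahler manifold has a Hermite-Einstein metric, then it is semistable, and every saturated subsheaf of the same slope is a parallel subbundle, \cite[Thm.~V.8.3]{Kob87}.

\subsection{Minimal families}

Let $X$ be a projective manifold of dimension $n$. A \emph{minimal family} is an irreducible component $\cK$ of the normalised space of rational curves on $X$, with universal $\bP^1$-bundle and evaluation map
\[
 \cK\xleftarrow{\ \pi\ }\cU\xrightarrow{\ e\ }X,
\]
such that $e$ is dominant and has proper general fibre. It is \emph{unsplit} if $\cK$ is proper. A dominating family of least degree is minimal, and a dominating family of lines is unsplit. We write $d$ for the anticanonical degree of the members, $p:=d-2$, and $\psi:=-c_1(\sT_\pi)$.

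\begin{fact}[Minimal rational curves]\label{fact:min}
Let $x\in X$ be general and let $F:=e^{-1}(x)$.
\begin{enumerate}
\item All members through $x$ are free. Over the open set of free members, $\cU$ and $e$ are smooth. In particular, $F$ is smooth and projective, of pure dimension $p$. A general member avoids any given subset of codimension two, \cite[Sect.~II.3]{Kol96}.
\item The tangent directions at $x$ define a finite morphism $\tau:F\to\bP(T_xX)$, and $L:=\tau^*\sO(1)$ has class $\psi|_F$, \cite[Thms.~3.3 and 3.4]{Keb02}.
\item A general member $f:\bP^1\to X$ is \emph{standard}, which means that $f^*\sT_X\cong\sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus n-p-1}$. At a standard member, $\tau$ is immersive, and the affine tangent space of its image is the fibre of $\sO(2)\oplus\sO(1)^{\oplus p}$, \cite[Sect.~1]{Hwa01}.
\item We have $d\le n+1$, and equality implies $X\cong\bP^n$, \cite{CMS02}.
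\end{enumerate}
\end{fact}

The next two lemmas are well known.

\begin{lem}[Relative tangent bundle of the evaluation]\label{lem:Te}
On the fibre of $\pi$ over a free member $f$, we have $\sT_e\cong\sO(-1)^{\oplus p}$.
\end{lem}
\begin{proof}
On this fibre, $\sT_\cU\cong\sO(2)\oplus\sO^{\oplus\dim\cK}$. Near $[f]$, the space of parametrised curves is a principal $\mathrm{PGL}_2$-bundle over $\cK$. The surjection $\sT_\cU|_{\bP^1}\to f^*\sT_X$ is therefore bijective on global sections, and its kernel has neither $H^0$ nor $H^1$.
\end{proof}

\begin{lem}[No tangent foliations]\label{lem:fol}
If $X$ is Fano of Picard number one, then the general member of $\cK$ is not tangent to any given foliation $\sF\subsetneq\sT_X$.
\end{lem}
\begin{proof}
A general member $f$ avoids the singularities of $\sF$. If it is tangent to $\sF$, the Bott connection induces a holomorphic connection on $f^*(\sT_X/\sF)$, which thus has degree zero. Then $\det(\sT_X/\sF)$ is trivial, so that $X$ carries a non-zero holomorphic form of positive degree. This is impossible on a Fano manifold.
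\end{proof}

\section{The space of minimal curves through a point}

\begin{setting}\label{set}
Let $X$ be a Fano manifold of dimension $n\ge2$ and Picard number one. Let $\cK$ be a minimal family that is unsplit, or whose general fibre $F=e^{-1}(x)$ is irreducible. Set $h:=c_1(X)/d$. Let $c>0$ be a real number such that $2\ch_2(X)-c\cdot h^2$ is nef, and write
\[
 I:=\frac{p+c}{2},\qquad\theta:=\frac cI=2-\frac pI.
\]
\end{setting}

\subsection{The canonical class}

A morphism $W\to\cU$ from a projective variety induces a $\bP^1$-bundle $\varpi:S\to W$ with a section $\sigma$ and a map $f:S\to X$. Consider the divisor class
\[
 \kappa:=c_1\bigl(R\varpi_*(f^*\sT_X(-\sigma))\bigr)-c_1\bigl(R\varpi_*(\sT_\varpi(-\sigma))\bigr)
\]
on $W$, whose formation commutes with base change. If $W$ is a component of $F$, deformation theory gives $\kappa=-K_W$. The following computation is that of \cite{Dru06,dJS07,AC12}.

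\begin{lem}[Positivity of $\kappa$]\label{lem:kappa}
In Setting~\ref{set}, we have $\varpi_*f^*h^2\equiv\psi+2e^*h$, and the class $\kappa-I\psi-c\cdot e^*h$ is nef on $W$. In particular, $-K_F-IL$ is nef.
\end{lem}
\begin{proof}
We may assume that $W$ is a smooth curve. Then $\sigma^2=-\deg\psi$, and restriction to $\sigma$ and to a fibre shows that
\[
 c_1(\sT_\varpi)\equiv2\sigma+\varpi^*\psi,\qquad f^*h\equiv\sigma+\varpi^*(\psi+e^*h).
\]
The first claim follows, as does $c_1(\sT_\varpi)^2=0$. For a bundle $\sV$ of degree $v$ on the fibres, Grothendieck-Riemann-Roch gives
$c_1(R\varpi_*\sV(-\sigma))\equiv\varpi_*\ch_2(\sV)+\frac v2\psi$. Hence
\[
 \deg\kappa=\ch_2(X)\cdot f_*[S]+\frac p2\deg\psi\ \ge\ \frac c2\deg(\psi+2e^*h)+\frac p2\deg\psi.\qedhere
\]
\end{proof}

The next lemma compares $\kappa$ with the canonical class when non-free curves are present.

\begin{lem}[Subadjunction]\label{lem:subadj}
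Assume that $\cK$ is unsplit, and let $f_0:\bP^1\to X$ be a general member. Let $\rho:W\to\bP^1$ be the normalisation of a component of $\cU\times_X\bP^1$ that dominates $\bP^1$. Then there is an effective Weil divisor $V$, contained in fibres of $\rho$, such that $K_{W/\bP^1}+V$ is Cartier and numerically equivalent to $-\kappa$.
\end{lem}
\begin{proof}
Embed $X$ in $\bP^N$, with normal bundle $\sN_X$. Let $A$ be the space of pairs consisting of a point $t\in\bP^1$ and a map from a pointed smooth rational curve to $\bP^N$, birational onto its image and of the given degree, that sends the marked point to $f_0(t)$. This is a quasi-projective variety, smooth over $\bP^1$, with a universal family $(\varpi,\sigma,f)$ and
\[
 \sT_{A/\bP^1}=\varpi_*\bigl(f^*\sT_{\bP^N}(-\sigma)\bigr)\big/\varpi_*\bigl(\sT_\varpi(-\sigma)\bigr).
\]
The variety $W$ is the normalisation of a projective subvariety $W'\subset A$, with ideal sheaf $\sJ$. As $\sN_X$ is globally generated, $\sN:=\varpi_*(f^*\sN_X(-\sigma))$ is locally free on $W'$ and commutes with base change. Pull-back of functions gives a morphism $f^*\sN_X^*\to\varpi^*(\sJ/\sJ^2)$. It vanishes along $\sigma$, because the marked point maps to $X$ over all of $A$. We obtain a morphism
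\[
 \beta:\sN^*\to\sJ/\sJ^2.
\]
Over a general $t$ all curves are free. There, $W'$ is smooth and $\beta$ is an isomorphism. In particular, $k:=\rank\sN$ is the codimension of $W'$, and $\beta$ defines a generic isomorphism
\begin{equation}\label{eq:adj}
 \omega_W\dashrightarrow(\omega_A\otimes\det\sN)|_W.
\end{equation}

We claim that \eqref{eq:adj} has no poles. Locally on $A$, let $g_1,\dots,g_k\in\sJ$ represent the images under $\beta$ of a frame of $\sN^*$. The $g_i$ can be changed by elements of $\sJ^2$, an ideal of height $k$. By prime avoidance, we may thus assume that they form a regular sequence. They define a complete intersection $Z$ which has $W'$ as a generically reduced component. The map \eqref{eq:adj} is then induced by the trace map of the finite morphism $W\to Z$ and the adjunction isomorphism for $\omega_Z$, so it is regular.

Let $V$ be the divisor of zeros of \eqref{eq:adj}. It misses the general fibre of $\rho$. The normal bundle sequence of $X$ gives $c_1(\sT_{A/\bP^1})-c_1(\sN)=\kappa$, which ends the proof.
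\end{proof}

\subsection{Irreducibility}

\begin{prop}[Irreducibility of $F$]\label{prop:irred}
In Setting~\ref{set}, the manifold $F$ is irreducible and $p\ge1$.
\end{prop}
\begin{proof}
If $F$ were a single point, the members of $\cK$ would be tangent to a foliation of rank one, contradicting Lemma~\ref{lem:fol}. It therefore suffices to prove irreducibility, and we may assume that $\cK$ is unsplit. Consider the Stein factorisation
\[
 \cU\xrightarrow{\ e'\ }X'\xrightarrow{\ g\ }X,
\]
and suppose that $\deg g>1$. The variety $X'$ is normal. Since $X$ is simply connected, the closed set $R\subsetneq X'$ where $g$ is not \'etale is non-empty. Through $e'$, we view $\cK$ as a proper covering family of curves on $X'$.

\smallskip\noindent\emph{Step 1: A member that meets $R$ is contained in $R$.}
Let $Z:=e'^{-1}(R)$. If $e$ is smooth at a point $u$, then $g$ has a local section through $e'(u)$, and is \'etale there by normality. It follows that $Z$ does not dominate $\cK$. It is therefore enough to show that $Z$ has pure codimension one, since $Z$ is then a union of fibres of $\pi$.

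Suppose that $Z$ has codimension at least two at $u\in Z$. The germ of $\cU\times_XX'$ at $(u,e'(u))$ is defined by $n$ equations in the irreducible germ $\cU\times X'$. By Grothendieck's connectedness theorem \cite[Exp.~XIII, Thm.~2.1]{SGA2}, it cannot be disconnected by a closed subset of dimension less than $\dim\cU-1$. The graph of $e'$ is one of its components and can meet the others only over $Z$. Hence there are no others. For $u'\notin Z$ close to $u$, the point $e(u')$ thus has a single preimage near $e'(u)$, at which $g$ is \'etale. So $g$ has local degree one at $e'(u)$, and is a local isomorphism there. This contradicts $u\in Z$.

\smallskip\noindent\emph{Step 2: The quotient by chains.}
By \cite[Thm.~IV.4.16]{Kol96}, there are a dense open set $X'_0\subset X'$ and a proper morphism $q:X'_0\to B$ whose fibres are the equivalence classes for the relation of being joined by a chain of members. By Step~1, the set $R$ is a union of equivalence classes. Hence $\dim B>0$. After shrinking $B$, we may assume that $X'_0\cap R=\emptyset$ and that $q$ is smooth.

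Let $f_0:\bP^1\to X$ be a general member. Its lift $f'_0:\bP^1\to X'$ lies in a fibre $Y$ of $q$. For general $t\in\bP^1$, the point $x':=f_0'(t)$ is a general point of $X'$. Put $x:=g(x')$, and let $F_1$ be \emph{any} component of $e^{-1}(x)$. We shall prove that
\begin{equation}\label{eq:tangent}
 \tau(F_1)\subset\bP\bigl(dg(T_{x'}Y)\bigr).
\end{equation}
This will finish the proof. Indeed, let $\sD\subset\sT_X$ be the distribution spanned by the tangent directions of all members through a general point. By \eqref{eq:tangent}, $g^*\sD$ is generically contained in $\sT_q$. The iterated brackets of $\sD$ then generate a foliation $\sF\subsetneq\sT_X$, contradicting Lemma~\ref{lem:fol}.

\smallskip\noindent\emph{Step 3: A ruled surface with a positive section.}
Choose $\rho:W\to\bP^1$ as in Lemma~\ref{lem:subadj} so that $F_1$ is a component of $\rho^{-1}(t)$. On $W$, the class $e^*h$ is a positive multiple of a fibre. The class $\psi+2e^*h\equiv\varpi_*f^*h^2$ is the pull-back of an ample class on $\cK$, namely a multiple of the polarisation of the Chow variety. Since the fibres of $\rho$ are finite over $\cK$, it follows that $\psi$ is $\rho$-ample.

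If $\psi$ were nef, then $I\psi+c\cdot e^*h$ would be ample. By Lemmas~\ref{lem:kappa} and \ref{lem:subadj}, so would be $-(K_{W/\bP^1}+V)$. But the relative anti-log-canonical divisor of a projective pair over a curve is never ample when the pair is log canonical over the generic point, \cite[Thm.~3.1]{ADK08}. Hence there is a smooth projective curve $\Sigma\to W$ with $\psi\cdot\Sigma<0$. It is not contained in a fibre of $\rho$. It therefore dominates the Stein factorisation of $\rho$, and its image meets $F_1$. The associated ruled surface $f:S\to X$ has a section $\sigma$ with $\sigma^2>0$, and $f|_\sigma$ factors through $f_0$.

\smallskip\noindent\emph{Step 4: Proof of \eqref{eq:tangent}.}
As $g$ is \'etale along $Y$, the lift of $f|_\sigma$ given by $f'_0$ extends to a lift $f':S^\circ\to X'_0$ of $f$, where $S^\circ$ is a connected analytic neighbourhood of $\sigma$. The map $q\circ f'$ is constant on $\sigma$. Shrinking $S^\circ$, we may assume that it is given by holomorphic functions vanishing on $\sigma$. These functions are zero, since $\sO_\sigma(-j\sigma)$ has no sections for $j>0$. So $f'(S^\circ)\subset Y$.

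Let $f_1:\bP^1\to X$ be a ruling of $S$ that belongs to $F_1$. We have just seen that its germ at the marked point lifts to $(Y,x')$. The morphism $Y\to X$ is finite and unramified. The normalisation of the component of $\bP^1\times_XY$ containing this lift is therefore \'etale over $\bP^1$, and all of $f_1$ lifts to $Y$. Every member of $F_1$ close to $f_1$ then lifts to a curve in $X'_0$ through $x'$. This compact curve is mapped by $q$ into a small neighbourhood of $q(x')$, hence to $q(x')$ itself. Thus \eqref{eq:tangent} holds on a non-empty analytic open subset of $F_1$, and so on all of $F_1$.
\end{proof}

\subsection{Semistability}

By Fact~\ref{fact:min}, Lemma~\ref{lem:kappa} and Proposition~\ref{prop:irred}, the following applies to the manifold $F$ of Setting~\ref{set}.

\begin{prop}[Semistability of $\sT_F$]\label{prop:ss}
Let $F$ be a connected projective manifold of dimension $p\ge1$, and let $L$ be an ample, globally generated line bundle on $F$. Assume that $-K_F-IL$ is nef for some $I>p/2$. Then there is a movable curve class $\alpha$, positive on all non-zero effective divisors, with the following properties.
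\begin{enumerate}
\item\label{il:ss1} The bundle $\sT_F$ is $\alpha$-semistable.
\item\label{il:ss2} Every saturated subsheaf $0\ne\sG\subsetneq\sT_F$ with $\mu_\alpha(\sG)=\mu_\alpha(\sT_F)$ is the relative tangent sheaf of a projection $F\cong F'\times F''\to F''$.
\end{enumerate}
\end{prop}
\begin{proof}
The manifold $F$ is Fano, and its pseudoindex $\iota$ satisfies $\iota\ge(p+1)/2$.

\smallskip\noindent\emph{Case 1: Picard number at least two.}
By Fujita's classification of Fano manifolds with these invariants \cite{Fuj16}, $F$ is one of
\[
 \bP^{\iota-1}\times\bP^{\iota-1},\qquad\bP^{\iota-1}\times\bP^{\iota},\qquad\bP^{\iota-1}\times Q^{\iota},\qquad\mathrm{Fl}(1,\iota;\mathbb{C}^{\iota+1}),
\]
or the blow-up of $\bP^{2\iota-1}$ along a linear $\bP^{\iota-2}$. The first four are homogeneous, hence K\"ahler-Einstein. Take $\alpha=(-K_F)^{p-1}$. Then \eqref{il:ss1} holds, and a subsheaf as in \eqref{il:ss2} is parallel, so that de~Rham's decomposition theorem applies. On the blow-up, let $\ell$ be the class of a general line of $\bP^{2\iota-1}$. The bundle $\sT_F$ is $\ell$-stable, because $\sT_{\bP^{2\iota-1}}$ is stable. The $\ell$-slopes of subsheaves form a discrete set, and their $L^{p-1}$-slopes are bounded above. Hence $\sT_F$ is stable for $\alpha=\ell+\varepsilon L^{p-1}$ if $0<\varepsilon\ll1$.

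\smallskip\noindent\emph{Case 2: Picard number one.}
We show that $\sT_F$ is stable, adapting the argument of \cite{Hwa98,Hwa01}. We may assume that $F\not\cong\bP^p$. A general member $\ell$ of a minimal family on $F$ then satisfies
\[
 \tfrac p2\,L\cdot\ell<-K_F\cdot\ell\le p.
\]
So $L\cdot\ell=1$ and $\mu_\ell(\sT_F)>1/2$.

Let $y\in F$ be general. The finite morphism $F\to\bP^N$ defined by $L$ is immersive at $y$, and maps every member through $y$ isomorphically onto a line. The normal bundle of such a member is nef and injects into $\sO(1)^{\oplus N-1}$, so the member is standard. It is also determined by its tangent direction. The tangent map at $y$ is therefore an embedding, and its image $\cC\subset\bP(T_yF)$ is smooth.

Suppose that $\sT_F$ is not stable. Choose a saturated subsheaf $\sG\subsetneq\sT_F$, of rank $s>0$, whose slope is maximal among all subsheaves of $\sT_F$. It is semistable, and $\mu_{\ell,\max}(\sT_F/\sG)\le\mu_\ell(\sG)<2\mu_\ell(\sG)$. The bracket $\sG\otimes\sG\to\sT_F/\sG$ thus vanishes, and $\sG$ is a foliation. By Lemma~\ref{lem:fol}, the subbundle $\sG|_\ell\subset\sT_F|_\ell$ does not contain $\sT_\ell=\sO(2)$. All its summands therefore have degree at most one. In particular $1/2<\mu_\ell(\sG)\le1$, and more than $s/2$ of the summands have degree one.

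Let $[v]$ be a general point of any component of $\cC$, with affine tangent space $\widehat T_v$. By what we have just seen and by Fact~\ref{fact:min},
\[
 v\notin\sG_y\qquad\text{and}\qquad j:=\dim(\widehat T_v\cap\sG_y)>s/2.
\]
Project $\cC$ from $\bP(\sG_y)$, and let $\Phi$ be the closure of the component through $[v]$ of the fibre of this projection. It has dimension $j$ and lies in $\bP(\sG_y+\mathbb{C}v)$. It therefore meets the hyperplane $\bP(\sG_y)\cong\bP^{s-1}$ in dimension at least $j-1\ge(s-1)/2$. Any two subvarieties of $\bP^{s-1}$ of such dimensions intersect. As $\cC$ is smooth, it must be irreducible.

By generic smoothness, the linear space $\Lambda:=\bP(\widehat T_v+\sG_y)$ contains the embedded tangent spaces of $\cC$ along $\Phi$. Moreover,
\[
 \dim\Lambda-\dim\cC=s-j<j=\dim\Phi.
\]
Zak's theorem on tangencies \cite[Ch.~I, Cor.~1.8]{Zak93} says that a linear space $\Lambda$ not containing $\cC$ is tangent to $\cC$ in dimension at most $\dim\Lambda-\dim\cC$. Hence $\cC\subset\Lambda$.

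Let $\sG'\subset\sT_F$ be the saturated subsheaf whose general fibre is spanned by $\sG_y$ and $\cC$. We have shown that $\sG'_y=\widehat T_v+\sG_y$. The ample part of $\sT_F|_\ell$ thus maps generically onto $(\sG'/\sG)|_\ell$, and the map is non-zero on $\sT_\ell$. It follows that $\mu_\ell(\sG'/\sG)>1\ge\mu_\ell(\sG)$. Then $\mu_\ell(\sG')>\mu_\ell(\sG)$, a contradiction.
\end{proof}

\section{Osculating filtrations}

We remain in Setting~\ref{set} and fix a class $\alpha$ on $F$ as in Proposition~\ref{prop:ss}, normalised by $L\cdot\alpha=1$. Then
\begin{equation}\label{eq:slopeF}
 \mu_\alpha(\sT_F)\ge I/p.
\end{equation}
On $X$, we write $\mu$ for the slope with respect to a member of $\cK$. Given finitely many torsion free sheaves on $X$, let $X^\circ$ be an open set with complement of codimension at least two on which they are locally free. Let $\cU^\circ\subset e^{-1}(X^\circ)$ be the open set of points that lie over free members. It contains the general fibre $C$ of $\pi$ and the general fibre $F$ of $e$. All sheaves on $\cU$ are considered on such a set $\cU^\circ$.

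\begin{defn}[Weight]
A torsion free sheaf $\sQ$ on $X$ has \emph{weight $k$} if there are coherent subsheaves
\[
 0=\sQ_{-1}\subset\sQ_0\subset\dots\subset\sQ_m\subset e^*\sQ
\]
such that $\sQ_m$ has full rank and each $\sQ_j/\sQ_{j-1}$ is a quotient of a direct sum of copies of $\sT_e^{\otimes j}\otimes\sT_\pi^{\otimes k}$.
\end{defn}

\begin{rem}[Functoriality]\label{rem:weight}
Taking images of filtrations, we see that the target of a generically surjective morphism from a sheaf of weight $k$ has weight $k$. The tensor product filtration shows that weights add under tensor products modulo torsion.
\end{rem}

\begin{construction}[Spans of minimal rational tangents]\label{cons:span}
For $k\ge1$, consider the natural morphism $\sT_\pi^{\otimes k}\to e^*\Sym^k\sT_X$. Let $\sV_k\subset\Sym^k\sT_X$ be the saturated subsheaf whose fibre at a general point is spanned by the tensors $v^k$ with $[v]\in\tau(F)$. We claim that $\sV_k$ has weight $k$.

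Sections of $e^*\sV_k$ can be differentiated along the fibres of $e$. Let $\sQ_j\subset e^*\sV_k$ be generated by the derivatives of order at most $j$ of the sections that come from $\sT_\pi^{\otimes k}$. By the Leibniz rule, differentiation induces $\sO$-linear surjections $\sT_e^{\otimes j}\otimes\sT_\pi^{\otimes k}\to\sQ_j/\sQ_{j-1}$. Since $F$ is irreducible, the span of the $v^k$ equals the span of their derivatives at any one point of $F$. So $\sQ_m$ has full rank for $m\gg0$.
\end{construction}

\begin{prop}[Slope bound]\label{prop:slope}
In Setting~\ref{set}, every sheaf $\sQ\ne0$ of weight $k$ satisfies $\mu(\sQ)\ge k\theta$.
\end{prop}
\begin{proof}
Saturate the filtration in $e^*\sQ$. Let $\sR_j$ be the resulting torsion free graded pieces, and $r_j$ their ranks. They are locally free outside a set of codimension two, which misses $C$ and has codimension at least two in $F$. Each $\sR_j$ receives a morphism from a sum of copies of $\sT_e^{\otimes j}\otimes\sT_\pi^{\otimes k}$ that is generically surjective on both $F$ and $C$.

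On $F$, the bundle $\sT_F^{\otimes j}\otimes L^{-k}$ is $\alpha$-semistable. Hence
\begin{equation}\label{eq:onF}
 c_1(\sR_j|_F)\cdot\alpha\ \ge\ r_j\bigl(j\,\mu_\alpha(\sT_F)-k\bigr).
\end{equation}
The left-hand sides add up to zero, because $e^*\sQ|_F$ is trivial. With \eqref{eq:slopeF}, this gives
\[
 \sum_jj\,r_j\ \le\ \frac{kp}{I}\rank\sQ.
\]
On $C$, the bundle $\sT_e^{\otimes j}\otimes\sT_\pi^{\otimes k}$ is a sum of copies of $\sO(2k-j)$, by Lemma~\ref{lem:Te}. Hence
\begin{equation}\label{eq:onC}
 \deg\sR_j|_C\ \ge\ (2k-j)\,r_j.
\end{equation}
Summing over $j$, we find $\mu(\sQ)\ge2k-kp/I=k\theta$.
\end{proof}

\begin{prop}[Quotients of least slope]\label{prop:least}
In Setting~\ref{set}, assume that $\sV_1=\sT_X$. If $\sQ$ is a torsion free quotient of $\sT_X$ with $\mu(\sQ)=\theta$, then $\deg e^*\sQ|_C\ge d$.
\end{prop}
\begin{proof}
Give $e^*\sQ$ the image of the filtration of Construction~\ref{cons:span}, and keep the notation of the previous proof. Since $\mu(\sQ)=\theta$, equality holds in \eqref{eq:onF} for every $j$.

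The map $L^{-1}\to\sQ_x\otimes\sO_F$ is non-zero and defines a rational map $\varphi:F\dashrightarrow\bP(\sQ_x)$. If $Z$ is its divisor of zeros, then $c_1(\sR_0|_F)=Z-L$. Equality for $j=0$ says that $Z\cdot\alpha=0$, so $Z=0$. Thus $\varphi$ is given by a subsystem of $|L|$ without fixed components. As $L$ is ample, $\varphi$ is not constant, and it does not factor through a projection $F\cong F'\times F''\to F''$ with $\dim F'>0$.

The morphism $\sT_F\to\sR_1|_F\otimes L$ is generically the differential of $\varphi$. Let $\sG$ be the saturation of its kernel; we have just seen that $\sG\ne\sT_F$. Equality for $j=1$ gives
\[
 \mu_\alpha(\sT_F/\sG)\le\mu_\alpha(\sR_1|_F\otimes L)=\mu_\alpha(\sT_F).
\]
If $\sG\ne0$, then by Proposition~\ref{prop:ss} it has the same slope as $\sT_F$ and is the relative tangent sheaf of a projection. The map $\varphi$ would factor through this projection, which was excluded. So $\sG=0$ and $r_1=p$.

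By \eqref{eq:onC}, the pieces $\sR_0$ and $\sR_1$ have total degree at least $2+p=d$ on $C$. The remaining part of $e^*\sQ|_C$ is a quotient of the nef bundle $e^*\sT_X|_C$, and has non-negative degree.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

If $X$ is covered by lines, let $\cK$ be a dominating family of lines. It is unsplit, with $d=r$ and $h=H$. In the situation of Remark~\ref{rem:nolines}, let $\cK$ be the given family. Note that $2\le d\le n+1<2n$.

\subsection{Proof of Theorem~\ref{thm:ineq} (``Sharp bound for the second Chern character'')}

There is nothing to show if $c\le0$, so we may assume that we are in Setting~\ref{set}. Put $\sD_0:=0$ and $\sD_1:=\sV_1$, and for $k\ge1$ let $\sD_{k+1}\subset\sT_X$ be the saturation of $\sD_k+[\sD_1,\sD_k]$. By the Jacobi identity, this sequence stabilises at a foliation. By Lemma~\ref{lem:fol}, that foliation is $\sT_X$. The ranks $n_k$ of the sheaves $\sD_k/\sD_{k-1}$ therefore add up to $n$.

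The bracket induces generically surjective $\sO_X$-linear maps
\[
 \sD_1\otimes(\sD_k/\sD_{k-1})\to\sD_{k+1}/\sD_k.
\]
By Construction~\ref{cons:span} and Remark~\ref{rem:weight}, the sheaf $\sD_k/\sD_{k-1}$ has weight $k$. Adding degrees and using Proposition~\ref{prop:slope}, we obtain
\begin{equation}\label{eq:chain}
 d\ \ge\ \theta\sum_{k\ge1}k\,n_k\ \ge\ \theta n.
\end{equation}
Since $\theta=2c/(d-2+c)$, the inequality $d\ge\theta n$ is equivalent to
\[
 c\,(2n-d)\le d(d-2).
\]
This is the assertion.\qed

\subsection{Proof of Theorem~\ref{thm:unif} (``Uniformisation by Hermitian symmetric spaces'')}

The implication \eqref{il:zero}$\Rightarrow$\eqref{il:nef} is trivial.

\subsubsection*{Direction \eqref{il:list} $\Rightarrow$ \eqref{il:zero}}

The tangent bundle of $\Gr(a,2a)$ is $\sV^*\otimes(\sO^{\oplus2a}/\sV)$, where $\sV$ is the tautological subbundle. This gives $2\ch_2=2H^2$. All other manifolds in the list have $b_4=1$, so that $2\ch_2(X)=cH^2$ for some $c$. The proof of Lemma~\ref{lem:kappa} then shows that $-K_F\equiv IL$ with $c=2I-(r-2)$. The spaces $F$ of lines through a point are classical, see \cite[Sect.~1.4]{Hwa01}, and yield the following values.
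\[
\begin{array}{l|cclcc}
 X&n&r&F&I&c\\ \hline
 \bP^n&n&n+1&\bP^{n-1}&n&n+1\\
 Q^n&n&n&Q^{n-2}&n-2&n-2\\
 \Gr(a,2a)&a^2&2a&\bP^{a-1}\times\bP^{a-1}&a&2\\
 \LG(a,2a)&a(a+1)/2&a+1&v_2(\bP^{a-1})&a/2&1\\
 \OG(a,2a)&a(a-1)/2&2a-2&\Gr(2,a)&a&4\\
 E_6/P_1&16&12&\OG(5,10)&8&6\\
 E_7/P_7&27&18&E_6/P_1&12&8
\end{array}
\]
In each row, $c=r(r-2)/(2n-r)$.

\subsubsection*{Direction \eqref{il:nef} $\Rightarrow$ \eqref{il:list}}

As $d\ge3$, we are in Setting~\ref{set} with $c=d(d-2)/(2n-d)$, so that $\theta=d/n=\mu(\sT_X)$. If $d=n+1$, then $X\cong\bP^n$. Assume from now on that $d\le n$.

Equality holds throughout \eqref{eq:chain}. Hence $\sV_1=\sT_X$, and every torsion free quotient $\sQ\ne0$ of $\sT_X$ has weight one. By Proposition~\ref{prop:slope}, we have $\mu(\sQ)\ge d/n$. If equality holds, then $\sQ$ has degree at least $d$ by Proposition~\ref{prop:least}, and so has rank $n$. In other words, $\sT_X$ is stable. By \cite{UY86}, it carries a Hermite-Einstein metric. The holonomy group of its Chern connection is connected because $X$ is simply connected, and acts irreducibly because $\sT_X$ is stable.

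Since $\dim F=d-2<n-1$, the variety $\tau(F)$ lies on a hypersurface, of degree $k$ say. This means that $0\ne\sV_k\subsetneq\Sym^k\sT_X$. Proposition~\ref{prop:slope} gives
\[
 \mu(\sV_k)\ge k\theta=\mu(\Sym^k\sT_X).
\]
It follows that $\sV_k$ is a parallel subbundle of $\Sym^k\sT_X$.

Let $G\subset\GL(T_xX)$ be the stabiliser of the subspace $(\sV_k)_x$. It is a proper algebraic subgroup, because $\Sym^kT_xX$ is an irreducible representation of $\GL(T_xX)$. By parallel transport, every point $y\in X$ admits isomorphisms $T_xX\to T_yX$ that carry $(\sV_k)_x$ to $(\sV_k)_y$. These isomorphisms form a holomorphic reduction of the frame bundle to $G$. As $X$ is simply connected, we may reduce further to the identity component $G^\circ$. This group contains the holonomy group. It therefore acts irreducibly, and is reductive.

The main theorem of \cite{HM97} states that a uniruled projective manifold with a holomorphic reduction of its frame bundle to a proper, connected, reductive subgroup acting irreducibly is an irreducible Hermitian symmetric space of compact type and rank at least two. This applies to $X$.

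It remains to exclude the Grassmannians $\Gr(a,a+b)$ with $2\le a<b$. The only minimal family on such a space is the family of lines. So $d=a+b$, $n=ab$, and $(F,L)=(\bP^{a-1}\times\bP^{b-1},\sO(1,1))$. Nefness of $-K_F-IL$ gives $I\le a$, that is, $c\le2+a-b\le1$. On the other hand, $4n\le d^2$ gives $c=d(d-2)/(2n-d)\ge2$. This contradiction ends the proof.\qed

\subsection{Proof of Corollary~\ref{cor:MY} (``Miyaoka-Yau inequality without stability'')}

If $2\ch_2(X)-\gamma\,c_1(X)^2$ is nef, Theorem~\ref{thm:ineq} gives
\[
 \gamma\le\gamma(r):=\frac{r-2}{r(2n-r)}.
\]
The function $\gamma(r)$ is strictly increasing for $2\le r\le n+1$, with $\gamma(n+1)=1/(n+1)$ and $\gamma(n)=(n-2)/n^2$. The classes in \eqref{il:P} and \eqref{il:Q} equal
\[
 (n+1)\cdot2\ch_2(X)-c_1(X)^2\qquad\text{and}\qquad n^2\cdot2\ch_2(X)-(n-2)\,c_1(X)^2.
\]
Their nefness thus forces $r=n+1$ and $r\ge n$, respectively. The first two claims now follow from the theorem of Kobayashi and Ochiai \cite{KO73}.

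For \eqref{il:b4}, write $c_2(X)\equiv\beta\,c_1(X)^2$. If $\beta\le(n^2-n+2)/2n^2$, then \eqref{il:Q} applies. It remains to note that $\beta=n/(2n+2)$ for $\bP^n$, and that $\beta=(n^2-n+2)/2n^2>n/(2n+2)$ for the quadric.\qed

\section{Examples}\label{sec:examples}

\subsection{Necessity of smoothness and ampleness}

The results of \cite{GKP22} cover klt varieties with nef anticanonical class. In that generality, the stability hypothesis cannot be dropped, even if $c_2$ is proportional to $c_1^2$.

\begin{example}[Cones]
Let $Y=\LG(5,10)$, so that $\dim Y=15$, $c_1(Y)=6H$ and $2\ch_2(Y)=H^2$. Let $X$ be the cone over the Pl\"ucker embedding of $Y$ with vertex $\bP^4$. This is a klt Fano variety of dimension $20$ and Picard number one, covered by lines and smooth in codimension two. Its smooth locus is the total space of $\sO_Y(1)^{\oplus5}$, on which $c_1=11H$ and $2\ch_2=6H^2$. Since $21\cdot6>11^2$, the variety $X$ violates \eqref{eq:MY}.
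\end{example}

\begin{example}[Nef anticanonical class]
Let $X$ be the product of $Q^3$ and an Abelian fivefold, and let $H$ be the hyperplane class of $Q^3$. Then $n=8$, $c_1(X)=3H$ and $c_2(X)=4H^2$. So $2(n+1)\,c_2(X)=n\,c_1(X)^2$, although $X$ is a quasi-\'etale quotient neither of $\bP^8$ nor of an Abelian variety.
\end{example}

\subsection{No gap for K\"ahler-Einstein manifolds}

One might expect \eqref{eq:gap} to hold for all K\"ahler-Einstein Fano manifolds other than $\bP^n$. In fact, such manifolds can come superexponentially close to equality in \eqref{eq:MY}.

\begin{example}[Almost equality]
Let $k\ge2$ and $m:=k-1$. Let $X_k$ be the projectivisation of $\sO(m,0)\oplus\sO(0,m)$ over $\bP^m\times\bP^m$, a toric manifold of dimension $n=2k-1$. Write $H_1,H_2$ for the hyperplane classes and $D_1,D_2$ for the two invariant sections. Then
\[
 c_1=kH_1+kH_2+D_1+D_2,\qquad2\ch_2=kH_1^2+kH_2^2+D_1^2+D_2^2.
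\]
As $k>m$, the manifold $X_k$ is Fano. The permutations of the coordinates and the exchange of the two factors fix only the origin of the anticanonical polytope. Its barycentre is thus zero, and $X_k$ is K\"ahler-Einstein, \cite{WZ04}.

With suitable numbering of the sections, the top self-intersection of an ample class $a_1H_1+a_2H_2+b_1D_1+b_2D_2$ is a constant multiple of
\[
 P=\int_{a_1-mb_1}^{a_1+mb_2}t^m(a_1+a_2-t)^m\,dt.
\]
Evaluating at $a_1=a_2=k$ and $b_1=b_2=1$, we have
\[
 \frac{2\ch_2\cdot c_1^{n-2}}{c_1^n}=\frac{\bigl(k\partial_{a_1}^2+k\partial_{a_2}^2+\partial_{b_1}^2+\partial_{b_2}^2\bigr)P}{n(n-1)P}.
\]
The integral over all of $[0,a_1+a_2]$ is a multiple of $(a_1+a_2)^n$, for which this ratio equals $1/(n+1)$. At the given point, that integral is at least $(k^2-1)^m$. It differs from $P$ by the integrals over $[0,1]$ and $[2k-1,2k]$, which together with their derivatives up to order two are $O(k^3(2k)^m)$. Hence
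\[
 \frac{c_2(X_k)\cdot c_1(X_k)^{n-2}}{c_1(X_k)^n}=\frac{n}{2(n+1)}+O\bigl(k^3(2/k)^k\bigr).
\]
The constants in \eqref{eq:MY} and \eqref{eq:gap} differ by more than $1/(2n^2)$. So $X_k$ violates \eqref{eq:gap} for all large $k$.
\end{example}

\end{document}
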